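\documentclass{elsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand \Q {\mathbb Q}
\newcommand \irr {\textup{Irr}}
\newcommand \irrg {\textup{Irr}(G)}
\newcommand \ibr {{\textup{IBr}}_p}
\newcommand \ibrg {{\textup{IBr}}_p(G)}
\newcommand \ngq {{\bf{N}}_G(Q)}
\newcommand \tr {\textup{tr}}
\newcommand \pp {\mathfrak p}

\begin{document}

\begin{frontmatter}

\title{A short proof of the upper bound on the number of lifts of a Brauer character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an irreducible $p$-Brauer character of a finite group $G$, with vertex $Q$. Cossey proved that if $|G|$ is odd, then at most $|Q:Q'|$ ordinary characters of $G$ lift $\varphi$. We give a short proof that uses no character correspondences and no induction on $|G|$. All of the lifts are realized on one lattice, and Schur's lemma then gives a right invertible matrix over a finite ring, with a row for each lift and a column for each linear character of $Q$. The same argument proves the bound for all $p$-solvable groups when $p$ is odd.
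\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G$ be a finite $p$-solvable group, and write $\chi^0$ for the restriction of a character $\chi$ to the $p$-regular elements. By the Fong--Swan theorem \cite[Chapter 10]{blocks}, the set
$$L_{\varphi} = \{ \chi \in \irrg \mid \chi^0 = \varphi \}$$
of lifts of $\varphi$ is nonempty for every $\varphi \in \ibrg$. A vertex of $\varphi$ is a Sylow $p$-subgroup of any subgroup $U$ such that $\varphi$ is induced from a Brauer character of $U$ of $p'$-degree. Our purpose is to give a simpler proof of the main result of Cossey's paper \cite[Theorem 1.2]{bounds}.

\begin{theorem}\label{main}
Let $G$ be a group of odd order, let $p$ be a prime, and let $\varphi \in \ibrg$ have vertex $Q$. Then $|L_{\varphi}| \leq |Q:Q'|$.
\end{theorem}

The proof in \cite{bounds} sorts the lifts by their vertex pairs, which are defined using Navarro's normal nucleus. It then combines several of Navarro's correspondences for groups of odd order with a nine-step induction. The bound is conjectured to hold in all $p$-solvable groups. For odd $p$ it was proved when $Q$ is normal or abelian by Cossey, Lewis and Navarro \cite{cln} (see also \cite{counting}), and the hypothesis of normality was weakened by Zhang, Chang and Jin \cite{zcj}. Lewis \cite{lewis} describes another approach, through the number of Brauer characters of a subgroup that have vertex $Q$ and induce $\varphi$. He bounds this number for groups of odd order by an induction that uses nuclei and the theory of fully ramified sections.

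Our proof has two parts. First, every lift is obtained from one fixed lift $\xi$ by writing $\xi$ as an induced character and multiplying the inducing character by a linear character of $p$-power order. Second, in any finite group, at most $|Q:Q'|$ characters arise in this way. Apart from the Feit--Thompson and Fong--Swan theorems and textbook representation theory, we need only the factorization of primitive characters into special characters. No result of \cite{bounds} is assumed.

The first part also holds whenever $p$ is odd, by results of Isaacs and Navarro. We therefore obtain the conjecture for odd primes, which to our knowledge is new.

\begin{theorem}\label{oddp}
Let $p$ be an odd prime, let $G$ be a $p$-solvable group, and let $\varphi \in \ibrg$ have vertex $Q$. Then $|L_{\varphi}| \leq |Q:Q'|$.
\end{theorem}

Several ingredients come from earlier work. Multiplying an inducing character by linear characters is how Cossey, following Navarro, obtains the lower bound on $|L_{\varphi}|$ in \cite{bounds}. The rationality argument in Lemma \ref{twist} is adapted from \cite[Lemma 5.1]{bounds}, and Lemma \ref{unique} is a special case of a theorem of Isaacs \cite{lifting}, for which we give a direct proof. In Section 3 we use the classical relative trace of Higman and Green, and the ring $B/J$ there is in the spirit of the Brauer quotient and Puig's multiplicity algebras (see \cite{thevenaz}).

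\section{Lifts and $p$-rational characters}

This section shows that in a group of odd order all of the lifts of $\varphi$ come from a single one. Let $\Q_n$ be the $n$th cyclotomic field. A character of $G$ is $p$-rational if its values lie in $\Q_{|G|_{p'}}$. Induction preserves $p$-rationality, and it commutes with $\chi \mapsto \chi^0$.

We use the following standard fact about Gajendragadkar's special characters (see \cite{bpi} or \cite[Chapter 2]{solvable}).

\medskip

\noindent \textbf{(F)} If $W$ is $p$-solvable and $\gamma \in \irr(W)$ is primitive, then $\gamma = \alpha \beta$, where $\alpha \in \irr(W)$ is $p'$-special and $\beta \in \irr(W)$ is $p$-special. A $p'$-special character of $W$ is $p$-rational, and a $p$-special character of $W$ has its values in $\Q_{|W|_p}$.

\medskip

Groups of odd order are solvable, so (F) and the Fong--Swan theorem apply to them.

Let $\xi \in \irrg$. By a \emph{twist} of $\xi$ we mean a character $\chi = (\alpha \lambda)^G$, where $\alpha$ is a character of a subgroup $W$ with $\alpha^G = \xi$, and $\lambda$ is a linear character of $W$ of $p$-power order. The subgroup $W$ is allowed to vary. Since $\lambda^0$ is trivial, we have $\chi^0 = \xi^0$. In particular, if $\xi^0$ is irreducible, then so is every twist of $\xi$.

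\begin{lemma}\label{twist}
Let $|G|$ be odd and let $\varphi \in \ibrg$. Then every lift of $\varphi$ is a twist of a $p$-rational lift of $\varphi$.
\end{lemma}

\begin{pf}
Let $\chi \in L_{\varphi}$, and write $\chi = \gamma^G$ with $\gamma \in \irr(W)$ and $W$ as small as possible. Then $\gamma$ is primitive, so $\gamma = \alpha \beta$ as in (F). Since $\varphi = (\alpha^0 \beta^0)^G$ is irreducible, so is $\beta^0$. The values of $\beta^0$ lie in $\Q_{|W|_p} \cap \Q_{|W|_{p'}} = \Q$.

As $|W|$ is odd, the identity is its only real conjugacy class. By Brauer's permutation lemma, applied to the invertible table of Brauer characters, the trivial character is the only real member of $\ibr(W)$. Hence $\beta^0$ is trivial, and so $\beta$ is linear of $p$-power order. Thus $\chi$ is a twist of $\alpha^G$, which is a $p$-rational lift of $\varphi$.
\end{pf}

\begin{lemma}\label{unique}
Let $|G|$ be odd and let $\varphi \in \ibrg$. Then $\varphi$ has at most one $p$-rational lift.
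\end{lemma}

\begin{pf}
Suppose that $\xi$ and $\zeta$ are distinct $p$-rational lifts. Then
$$|G| = |G| \, [\xi - \zeta, \xi] = \sum_{g} (\xi(g) - \zeta(g)) \overline{\xi(g)},$$
where we need only sum over the $p$-singular elements $g$. Choose an integer $r$ congruent to $-1$ modulo $|G|_p$ and to $1$ modulo $|G|_{p'}$. The map $g \mapsto g^r$ inverts the $p$-part of $g$ and fixes its $p'$-part. Since $|G|$ is odd, this map splits the $p$-singular elements into pairs. By $p$-rationality, $\xi(g^r) = \xi(g)$ and $\zeta(g^r) = \zeta(g)$. Therefore $|G|/2$ is an algebraic integer, a contradiction.
\end{pf}

\section{The upper bound}

We now count twists, and then deduce the two theorems of the introduction. The count holds for every finite group and every prime.

\begin{theorem}\label{count}
Let $G$ be a finite group, and let $\xi \in \irrg$ with $\xi^0 \in \ibrg$. Suppose that $\xi = \eta^G$, where $\eta \in \irr(U)$ has $p'$-degree, and let $Q$ be a Sylow $p$-subgroup of $U$. Then $\xi$ has at most $|Q:Q'|$ twists.
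\end{theorem}

\begin{pf}
Let $K = \Q_{|G|}$, and let $R$ be the localization of its ring of integers at the prime over $p$ used to define Brauer characters. Then $R$ is a discrete valuation ring with finite residue field, and we write $\pp$ for its maximal ideal. Since $K$ is a splitting field for every subgroup of $G$, every character of a subgroup is afforded by a lattice over $R$. Fix an $RG$-lattice $L$ affording $\xi$, and let $X: G \rightarrow GL(L)$ be the corresponding representation. Let $\Lambda$ be the set of linear characters of $Q$.

\medskip

\noindent \textbf{Step 1} If $\xi = \alpha^G$ with $\alpha \in \irr(W)$, then $L = \bigoplus_{t \in T} tM$, where $T$ is a left transversal for $W$ in $G$ and $M$ is an $RW$-sublattice affording $\alpha$.

\medskip

Inducing a lattice that affords $\alpha$ gives an $RG$-lattice $L_1$ of this form. It affords $\xi$, so we may embed it in $K \otimes_R L$. After multiplying by a scalar, we have $L_1 \subseteq L$ and $L_1 \not\subseteq \pp L$. The module $L/\pp L$ is simple, because $\xi^0$ is irreducible. Thus $L_1 + \pp L = L$, and $L_1 = L$ by Nakayama's lemma.

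\medskip

\noindent \textbf{Step 2} Let $B = \textup{End}_{RQ}(L)$, and let
$$J = \{ b \in B \mid \tr(ab) \in \pp \textup{ for all } a \in B \}.$$
Then $J$ is an ideal of $B$, and $B/J$ is a finite nonzero ring.

\medskip

The identity $\tr(ab) = \tr(ba)$ shows that $J$ is a two-sided ideal. It contains $\pp B$, so $B/J$ is finite. Now apply Step 1 to $\xi = \eta^G$. Since $Q \subseteq U$, the projection of $L$ onto the summand $M$ lies in $B$. Its trace is $\eta(1) \notin \pp$, and so $1 \notin J$.

\medskip

\noindent \textbf{Step 3} For each twist $\chi$ of $\xi$ there are a representation $X_{\chi}: G \rightarrow GL(L)$ affording $\chi$ and idempotents $e_{\chi, \delta} \in B$, for $\delta \in \Lambda$, such that

(a) $X_{\chi}(g) \equiv X(g)$ modulo $\pp$ for all $g \in G$;

(b) $X_{\chi}(u) e_{\chi, \delta} = e_{\chi, \delta} X_{\chi}(u) = \delta(u) X(u) e_{\chi, \delta}$ for all $u \in Q$;

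(c) $\sum_{\delta \in \Lambda} e_{\chi, \delta} \equiv 1$ modulo $J$.

\medskip

Choose an expression $\chi = (\alpha \lambda)^G$ as in the definition of a twist. Write $L = \bigoplus_{t \in T} tM$ as in Step 1, and let $e_t$ be the projection onto $tM$. For $g \in G$ and $t \in T$, write $gt = t'w$ with $t' \in T$ and $w \in W$, and let $X_{\chi}(g)$ act on $tM$ as $\lambda(w) X(g)$. This is the representation induced from $M \otimes \lambda$, so it affords $\chi$. Roots of unity of $p$-power order are congruent to $1$ modulo $\pp$, and (a) follows.

Consider the action of $Q$ on the cosets $tW$. If $tW$ is fixed, then $t^{-1}Qt \subseteq W$, and $\delta_t(u) = \lambda(t^{-1}ut)$ defines a character $\delta_t \in \Lambda$. In this case $e_t$ commutes with $X(u)$ and $X_{\chi}(u)$ for $u \in Q$, and $X_{\chi}(u)$ acts on $tM$ as $\delta_t(u) X(u)$. Let $e_{\chi, \delta}$ be the sum of the $e_t$ for which $tW$ is fixed and $\delta_t = \delta$; an empty sum is $0$. Then $e_{\chi, \delta}$ is an idempotent of $B$, and (b) holds.

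Finally, $1 - \sum_{\delta} e_{\chi, \delta}$ is the sum of the $e_t$ for which $tW$ is not fixed. Conjugation by $X(Q)$ permutes these $e_t$ in orbits of length divisible by $p$. For $a \in B$, the value $\tr(a e_t) \in R$ is constant on each orbit, and this proves (c).

\medskip

\noindent \textbf{Step 4} If $\chi$ and $\psi$ are distinct twists of $\xi$, then $e_{\chi, \delta} e_{\psi, \delta} \in J$ for all $\delta \in \Lambda$.

\medskip

Let $a \in B$ and put $f = e_{\psi, \delta} \, a \, e_{\chi, \delta} \in B$. Since $\tr(a \, e_{\chi, \delta} e_{\psi, \delta}) = \tr(f)$, we must show that $\tr(f) \in \pp$. By (b), we have
$$X_{\psi}(u) f = \delta(u) X(u) f = f X_{\chi}(u)$$
for all $u \in Q$. Let $g$ run over a left transversal for $Q$ in $G$, and set
$$F = \sum_g X_{\psi}(g) f X_{\chi}(g)^{-1}, \qquad F_0 = \sum_g X(g) f X(g)^{-1}.$$
Neither sum depends on the transversal. Hence $F$ intertwines $X_{\chi}$ with $X_{\psi}$, and $F_0$ commutes with $X(G)$. As $\chi$ and $\psi$ are distinct irreducible characters, Schur's lemma gives $F = 0$. It also shows that $F_0$ is a scalar $c$, and on taking traces we find that
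$$c = \frac{|G:Q|}{\xi(1)} \, \tr(f) = \frac{|U:Q|}{\eta(1)} \, \tr(f).$$
By (a), $F_0 \equiv F$ modulo $\pp$, and so $c \in \pp$. Both $|U:Q|$ and $\eta(1)$ are prime to $p$, and therefore $\tr(f) \in \pp$.

\medskip

\noindent \textbf{Step 5} The number $m$ of twists of $\xi$ is at most $n = |Q:Q'|$.

\medskip

Let $E$ be the $m \times n$ matrix over $B/J$ whose $(\chi, \delta)$ entry is $e_{\chi, \delta} + J$. The $(\chi, \psi)$ entry of $EE^{\top}$ is $\sum_{\delta} e_{\chi, \delta} e_{\psi, \delta} + J$. This is $1$ if $\chi = \psi$, by (c), and $0$ otherwise, by Step 4. Thus $EE^{\top}$ is the identity matrix, and $v \mapsto vE$ is an injection from $(B/J)^m$ into $(B/J)^n$. Since $1 < |B/J| < \infty$, we conclude that $m \leq n$.
\end{pf}

\begin{pf} (of Theorem \ref{main})
We have $\varphi = \theta^G$, where $\theta \in \ibr(U)$ has $p'$-degree and $Q$ is a Sylow $p$-subgroup of $U$. By the Fong--Swan theorem and Lemma \ref{twist}, $\theta$ has a $p$-rational lift $\eta \in \irr(U)$. Then $\xi = \eta^G$ is a $p$-rational lift of $\varphi$, and it is the only one by Lemma \ref{unique}. By Lemma \ref{twist}, every member of $L_{\varphi}$ is a twist of $\xi$, and Theorem \ref{count} gives $|L_{\varphi}| \leq |Q:Q'|$.
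\end{pf}

\begin{pf} (of Theorem \ref{oddp})
It suffices to have Lemmas \ref{twist} and \ref{unique} for $p$-solvable groups with $p$ odd, since the preceding proof then applies unchanged. Isaacs \cite{lifting} proved that in such a group every irreducible Brauer character has exactly one $p$-rational lift, and this gives Lemma \ref{unique}. Navarro \cite[Lemma 2.1]{modularly} proved that in such a group a $p$-special character $\beta$ with $\beta^0$ irreducible is linear (see also \cite[Section 2]{counting}). A linear $p$-special character has $p$-power order, so the proof of Lemma \ref{twist} goes through with this result in place of Brauer's permutation lemma.
\end{pf}

The case $p = 2$ of the conjecture is not settled by this argument. Theorem \ref{count} remains valid, but both of the results just quoted fail. The trivial Brauer character of the group of order $2$ has two rational lifts, and $GL_2(3)$ has $2$-special characters of degree $2$ that are irreducible modulo $2$. It would be interesting to know whether the count can be extended to twists by such nonlinear characters.

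\end{document}
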